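\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of finite time extinction]{A short proof of finite time
extinction for stochastic sign fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gess's theorem that solutions to the sign fast
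diffusion equation with linear multiplicative noise vanish in finite time,
almost surely and in every dimension. At each point of the domain, an implicit
Euler step for this equation either keeps the current value or replaces it by
zero. This reduces extinction to one application of the elliptic maximum
principle. The proof does not need the hypothesis on the noise made in the
original theorem, and it bounds the extinction time independently of the noise
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The sandpile of Bak, Tang and Wiesenfeld (BTW) \cite{BTW88} is the basic
example of self-organized criticality: the system reaches a critical state
although no parameter is tuned. A continuum version was proposed in
\cite{BI92}. If $X$ denotes the excess over the critical state and the dynamics
is perturbed by linear multiplicative noise, one is led to
\begin{equation}\label{eq:BTW}
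\begin{aligned}
dX_t&\in\D\sgn(X_t)\,dt+\sum_{k=1}^Nf_kX_t\,d\beta^k_t
   &&\text{in }\mcO,\\
0&\in\sgn(X_t)&&\text{on }\partial\mcO,
\end{aligned}
\end{equation}
with $X_0=x_0$. Here $\mcO\subseteq\R^d$ is a bounded open set with smooth
boundary, $\beta$ is a standard Brownian motion in $\R^N$,
$f=(f_1,\dots,f_N)\in C^2(\bar\mcO;\R^N)$, and $\sgn$ is the sign function with
$\sgn(0)=[-1,1]$. The critical state is reached at the extinction time
\[
\tau_0:=\inf\{t\ge0\,|\,X_t=0\text{ a.e. in }\mcO\}.
\]
Gess \cite{G15} proved that $\tau_0$ is almost surely finite, under a condition
on $f$ which we recall below. In this paper we prove his theorem by a shorter
argument, for arbitrary $f$.

\subsection{Overview of known results}

Without noise, finite time extinction goes back to D\'iaz and D\'iaz
\cite{DD79}; see also \cite{B13} and, for $d=1$, \cite{BF12}. With noise,
extinction with positive probability for small data and $d=1$ was obtained in
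\cite{BDPR12,RW13}, following the work \cite{BDPR09} on the less degenerate
Zhang model. Asymptotic extinction for $d\le3$ was shown in \cite{BR12}.

To state the result of \cite{G15} we introduce the geometric Brownian motions
\[
G_t(\xi):=\exp\Big(f(\xi)\cdot\beta_t-\tfrac12|f(\xi)|^2t\Big),
\qquad t\ge0,\ \xi\in\mcO,
\]
and the hypothesis
\begin{enumerate}
\item[(H)] For each $q\ge1$, almost surely
$\limsup_{t\to\infty}\int_\mcO G_t^q\,d\xi<\infty$.
\end{enumerate}
Gess showed that (H) implies $\P[\tau_0<\infty]=1$ for all
$x_0\in L^\infty(\mcO)$, with a bound on $\tau_0$ that is uniform for $x_0$
bounded in $L^p(\mcO)$, $p>\frac d2\vee1$. His proof transforms \eqref{eq:BTW}
into a random PDE, solves this by a regularization with three parameters, and
shows that the limit is adapted, so that the transformation can be undone.
Extinction is then deduced from $L^p$ bounds, a weighted $L^1$ energy
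inequality, Sobolev's inequality and an ODE comparison, on long time intervals
on which $\beta$ is nearly constant.

We know of no other proof of this theorem. The more recent abstract criteria of
\cite{FHL25,HLL24} give almost sure extinction for every initial value in a
Hilbert state space. For \eqref{eq:BTW} in $H^{-1}$ such a statement is false in
general (Remark \ref{rmk:sharp}).

\subsection{Main result and outline of the proof}

We use the notion of solution of \cite[Section 3]{G15}, written in weak form.

\begin{defn}\label{def:soln}
Let $x_0\in L^2(\mcO)$. A continuous, adapted, $H^{-1}$-valued process $X$ is a
solution to \eqref{eq:BTW} if $X\in L^2([0,T]\times\Omega;L^2(\mcO))$ for all
$T>0$ and there is a progressively measurable\footnote{This is no restriction,
since \eqref{eq:weak} forces $t\mapsto\int_0^t\eta_r\,dr$ to be adapted.}
$\eta$ with $\eta\in\sgn(X)$, $dt\otimes\P\otimes d\xi$-a.e., such that for
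each $\vp\in H^2(\mcO)\cap H^1_0(\mcO)$, almost surely for all $t\ge0$,
\begin{equation}\label{eq:weak}
(X_t,\vp)=(x_0,\vp)+\int_0^t(\eta_r,\D\vp)\,dr
+\sum_{k=1}^N\int_0^t(f_kX_r,\vp)\,d\beta^k_r .
\end{equation}
\end{defn}

There is a unique solution by \cite[Example 7.3]{GeT14}. We will use nothing
about it except Definition \ref{def:soln}.

\begin{thm}[Finite time extinction]\label{thm:main}
Let $d\ge1$, $p>\frac d2\vee1$ and $R>0$. There is an almost surely finite
stopping time $T_R$, depending only on $\beta$, $R$, $p$ and $\mcO$, with the
following property. For every $f\in C^2(\bar\mcO;\R^N)$ and every
$x_0\in L^2(\mcO)\cap L^p(\mcO)$ with $\|x_0\|_p\le R$, the solution to
\eqref{eq:BTW} satisfies, almost surely,
\[
X_t=0\quad\text{for all }t\ge T_R .
\]
In particular, $\P[\tau_0<\infty]=1$ for all $x_0\in L^\infty(\mcO)$.
\end{thm}

No sign condition on $x_0$ is imposed, and (H) is not assumed. The latter can
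fail for smooth $f$ (Remark \ref{rmk:H}).

\subsubsection{Outline of the proof}

The following description is informal. The function $Y:=X/G$ satisfies
\begin{equation}\label{eq:Y}
G_t\,\partial_tY_t=\D\eta_t,\qquad\eta_t\in\sgn(Y_t).
\end{equation}

\textbf{Step 1:} Where $Y\neq0$ we have $\eta=\pm1$, so there is no diffusion.
Thus $Y_t(\xi)$ stays equal to $x_0(\xi)$ until it jumps to zero, where it
remains.

\textbf{Step 2:} Let $w:=\int_s^t\eta_r\,dr$ and let $M$ be the supremum of $G$
over $[s,t]\times\mcO$. By \eqref{eq:Y} and Step 1 we have $|\D w|\le M|x_0|$,
hence $|w|\le M(-\D)^{-1}|x_0|$. On the other hand, $|w|=t-s$ wherever
$Y_t\ne0$. So $Y_t$ vanishes identically once
$t-s>M\|(-\D)^{-1}|x_0|\|_\infty$.

\textbf{Step 3:} Completing the square gives
$G_r\le\exp(|\beta_r|^2/2r)$. By Brownian scaling, the values of $M$ for
$[s,t]=[n,2n]$ are therefore bounded in probability, while $t-s\to\infty$.

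For the implicit Euler scheme for \eqref{eq:Y}, Steps 1 and 2 are rigorous as
they stand. Step 1 also gives the error estimate needed to pass to the limit.

The deterministic structure behind Steps 1 and 2 is known. Briani, Chambolle,
Novaga and Orlandi \cite{BCNO11} study the $L^2$ gradient flow of
$\int|\operatorname{div}u|$, for which $\operatorname{div}u$ solves
\eqref{eq:BTW} with $f=0$. Using the implicit Euler scheme, they show that
$\int_0^t\eta_r\,dr$ solves a double obstacle problem, and they deduce that the
solution is the initial datum restricted to a shrinking set. The integration in
time is the Baiocchi transform, familiar from the Hele-Shaw problem
\cite{EJ81}. Removing the noise by an exponential factor is standard for
\eqref{eq:BTW} (cf.\ \cite{BR12,G15}), and splitting schemes which solve the
noise part exactly appear for example in \cite{BCU23}. What we add is that the
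structure found in \cite{BCNO11} survives spatially dependent noise, and that,
together with Step 3, it yields almost sure extinction.

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\mcO)$ and $(\cdot,\cdot)$ for the
inner product of $L^2(\mcO)$, as well as for its extension to
$H^{-1}\times H^1_0(\mcO)$. Here $H^1_0(\mcO)$ is normed by
$\|\nabla\cdot\|_2$ and $H^{-1}$ is its dual, with norm $\|\cdot\|_{-1}$. The
completed filtration of $\beta$ is denoted by $(\mcF_t)$. We use three textbook
facts.
\begin{enumerate}
\item[(E1)] The inverse Dirichlet Laplacian
$(-\D)^{-1}:L^2(\mcO)\to H^2(\mcO)\cap H^1_0(\mcO)$ is bounded and order
preserving \cite[Theorems 8.1 and 8.12]{GiT01}.
\item[(E2)] For $p>\frac d2\vee1$ there is a constant $C_p=C_p(\mcO)>0$ with
$\|(-\D)^{-1}g\|_\infty\le C_p\|g\|_p$. This is the $W^{2,p}$ estimate
\cite[Theorem 9.15 and Lemma 9.17]{GiT01} combined with Sobolev's embedding.
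\item[(E3)] If $g\in H^1(\mcO)$ and $c\in\R$, then $\nabla g=0$ a.e.\ on
$\{g=c\}$ \cite[Lemma 7.7]{GiT01}.
\end{enumerate}
For $x_0\in L^2(\mcO)$ and $0\le s<t$ we set
\[
U:=\big\|(-\D)^{-1}|x_0|\big\|_\infty\in[0,\infty],\qquad
M_{s,t}:=\sup_{r\in[s,t],\ \xi\in\mcO}G_r(\xi),
\]
and we define the event
\[
A_{s,t}:=\{t-s>UM_{s,t}\}.
\]

\subsection{Overview of the contents}

Section \ref{sec:scheme} introduces the scheme and proves its extinction.
Section \ref{sec:conv} shows that it converges to $X$, and Section
\ref{sec:FTE} completes the proof of Theorem \ref{thm:main}. Section
\ref{sec:decay} records a pointwise bound that comes as a by-product. Two
standard lemmas are proved in the appendices. Throughout, $x_0\in L^2(\mcO)$
and $X$ is the solution to \eqref{eq:BTW}.

\section{The approximating scheme}\label{sec:scheme}

\begin{lem}\label{lem:step}
Let $h>0$ and $v\in L^2(\mcO)$. There is a unique pair $u\in L^2(\mcO)$,
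$\eta\in H^2(\mcO)\cap H^1_0(\mcO)$ such that
\begin{equation}\label{eq:resolvent}
u-h\D\eta=v,\qquad\eta\in\sgn(u)\quad\text{a.e. in }\mcO,
\end{equation}
and it depends measurably on $v$. Moreover, $u=v\one_{\{|\eta|=1\}}$.
\end{lem}

\begin{proof}
The first assertion is classical, see Appendix \ref{app:resolvent}. On
$\{|\eta|<1\}$ we have $u=0$. By (E3), applied first to $\eta$ and then to each
$\partial_i\eta$, we have $\D\eta=0$ a.e.\ on $\{|\eta|=1\}$. Hence $u=v$
there.
\end{proof}

Fix $h>0$ and put $t_j:=jh$, $y_0:=x_0$. Given $y_j$, let $(u_j,\eta_j)$ solve
\eqref{eq:resolvent} with $v=G_{t_j}y_j$, and set $y_{j+1}:=u_j/G_{t_j}$. Then
$y_{j+1}$ and $\eta_j$ are $\mcF_{t_j}$-measurable and, since $G>0$,
\begin{equation}\label{eq:scheme}
G_{t_j}(y_{j+1}-y_j)=h\D\eta_j,\qquad
\eta_j\in\sgn(y_{j+1}),\qquad
y_{j+1}=y_j\one_{\{|\eta_j|=1\}} .
\end{equation}
By the last identity, for a.e.\ $\xi$ the sequence $(y_j(\xi))_{j\ge0}$ changes
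its value at most once, namely from $x_0(\xi)$ to $0$. In particular,
\begin{equation}\label{eq:onejump}
|y_j|\le|x_0|\qquad\text{and}\qquad
\sum_{j\ge0}|y_{j+1}-y_j|^q\le|x_0|^q\quad\text{for }q=1,2 .
\end{equation}

\begin{lem}\label{lem:discrete}
Let $s=t_l<t=t_m$. On $A_{s,t}$ we have $y_j=0$ for all $j\ge m$.
\end{lem}

\begin{proof}
Fix $\omega\in A_{s,t}$ and let
$w:=h\sum_{j=l}^{m-1}\eta_j\in H^2(\mcO)\cap H^1_0(\mcO)$. By \eqref{eq:scheme}
and \eqref{eq:onejump},
\[
|\D w|\le\sum_{j=l}^{m-1}G_{t_j}|y_{j+1}-y_j|\le M_{s,t}|x_0| .
\]
Hence (E1) gives
\[
|w|\le M_{s,t}(-\D)^{-1}|x_0|\le M_{s,t}U<t-s\quad\text{a.e. in }\mcO .
\]
Almost everywhere on $\{y_m\ne0\}$ we have $y_1=\dots=y_m=x_0\neq0$. There
$\eta_j=x_0/|x_0|$ for all $j<m$, so that $|w|=h(m-l)=t-s$. Thus $\{y_m\ne0\}$
is a null set, and \eqref{eq:scheme} gives $y_j=0$ for all $j\ge m$.
\end{proof}

\section{Convergence}\label{sec:conv}

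\begin{prop}\label{prop:conv}
For each $T>0$ there is a constant $C=C(T,f,x_0,\mcO)$ such that, for all
$m\in\N$ and $h=T/m$,
\[
\E\|X_T-G_Ty_m\|_{-1}^2\le Ch .
\]
\end{prop}

\begin{proof}
\textbf{Step 1:} Interpolation. For $r\in[t_j,t_{j+1})$ set
\[
X^h_r:=G_ry_{j+1},\qquad\eta^h_r:=\eta_j,\qquad
Q_r:=-(t_{j+1}-r)\D\eta_j,\qquad Z_r:=X^h_r+Q_r .
\]
These processes are adapted, and $\eta^h\in\sgn(X^h)$. By \eqref{eq:scheme} we
have $Z_{t_j}=G_{t_j}y_j$, while $Z_r\to G_{t_{j+1}}y_{j+1}$ as
$r\uparrow t_{j+1}$. So $Z$ is continuous in $L^2(\mcO)$, with $Z_0=x_0$ and
$Z_T=G_Ty_m$.

Let $G^*(\xi):=\sup_{r\le T}G_r(\xi)$. Doob's inequality gives
$\E\,G^*(\xi)^2\le4e^{|f(\xi)|^2T}\le C$. For $r\in[t_j,t_{j+1})$ with $j<m$ we
have $|X^h_r|\le G^*|x_0|$ and $|Q_r|\le G^*|y_{j+1}-y_j|$. Hence
$X^h\in L^2([0,T]\times\Omega;L^2(\mcO))$ and, by \eqref{eq:onejump},
\begin{equation}\label{eq:Q}
\E\int_0^T\|Q_r\|_q^q\,dr\le h\,\E\int_\mcO(G^*|x_0|)^q\,d\xi\le Ch,
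\qquad q=1,2 .
\end{equation}

On $[t_j,t_{j+1})$ we have $dQ_r=\D\eta_j\,dr$. Since
$dG_r=\sum_kf_kG_r\,d\beta^k_r$ and $y_{j+1}$ is $\mcF_{t_j}$-measurable, we
also have $dX^h_r=\sum_kf_kX^h_r\,d\beta^k_r$ there. Test these identities with
$\vp\in H^2(\mcO)\cap H^1_0(\mcO)$, use the stochastic Fubini theorem and add
up the intervals. As $Z$ is continuous, we obtain
\begin{equation}\label{eq:Z}
(Z_t,\vp)=(x_0,\vp)+\int_0^t(\eta^h_r,\D\vp)\,dr
+\sum_{k=1}^N\int_0^t(f_kX^h_r,\vp)\,d\beta^k_r .
\end{equation}

\textbf{Step 2:} Error estimate. Let $D:=X-Z$, so that $X-X^h=D+Q$. Subtracting
\eqref{eq:Z} from \eqref{eq:weak} and applying It\^o's formula in $H^{-1}$
(Lemma \ref{lem:Ito}) yields, for $t\le T$,
\[
\E\|D_t\|_{-1}^2=\E\int_0^t\Big(-2(\eta_r-\eta^h_r,D_r)
+\sum_{k=1}^N\|f_k(D_r+Q_r)\|_{-1}^2\Big)dr .
\]
Since $\sgn$ is monotone and $|\eta|,|\eta^h|\le1$,
\[
-(\eta-\eta^h)D=-(\eta-\eta^h)(X-X^h)+(\eta-\eta^h)Q\le2|Q| .
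\]
Since $f_k$ and $\nabla f_k$ are bounded, multiplication by $f_k$ is a bounded
operator on $H^1_0(\mcO)$ and hence on $H^{-1}$. Thus
$\|f_k(D+Q)\|_{-1}^2\le C\|D\|_{-1}^2+C\|Q\|_2^2$. With \eqref{eq:Q} we arrive
at
\[
\E\|D_t\|_{-1}^2\le Ch+C\int_0^t\E\|D_r\|_{-1}^2\,dr ,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\section{Finite time extinction}\label{sec:FTE}

\begin{prop}\label{prop:FTE}
Let $0\le s<t$ be rational. Almost surely on $A_{s,t}$, we have $X_T=0$ for all
$T\ge t$.
\end{prop}

\begin{proof}
Let $T\ge t$ be rational. There are arbitrarily small $h>0$ such that $s$, $t$
and $T$ are all integer multiples of $h$. For these $h$, Lemma
\ref{lem:discrete} shows that $y_{T/h}=0$ on $A_{s,t}$, and Proposition
\ref{prop:conv} gives
\[
\E\big[\one_{A_{s,t}}\|X_T\|_{-1}^2\big]\le Ch .
\]
Now let $h\to0$, and use the continuity of $X$ in $H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
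By (E2) we have $U\le C_pR$. For $r>0$,
\[
f\cdot\beta_r-\frac r2|f|^2
=\frac{|\beta_r|^2}{2r}-\frac r2\Big|f-\frac{\beta_r}r\Big|^2
\le\frac{|\beta_r|^2}{2r}.
\]
Therefore, for $n\in\N$,
\[
M_{n,2n}\le e^{B_n},\qquad\text{where }
B_n:=\frac1{2n}\sup_{r\le2n}|\beta_r|^2 .
\]
Define the stopping time
\[
T_R:=\inf\{2n\,|\,n\in\N,\ n>C_pR\,e^{B_n}\},
\]
which involves neither $f$ nor $x_0$. By Brownian scaling, each $B_n$ has the
law of $\sup_{r\le1}|\beta_r|^2$. Hence
\[
\P[T_R>2n]\le\P\Big[\sup_{r\le1}|\beta_r|^2\ge\log\frac n{C_pR}\Big]\to0
\quad\text{as }n\to\infty,
\]
so $T_R<\infty$ almost surely. Since $\{T_R=2n\}\subseteq A_{n,2n}$ for each
$n$, Proposition \ref{prop:FTE} shows that, almost surely, $X_t=0$ for all
$t\ge T_R$.
\end{proof}

\begin{rem}[Vanishing noise]\label{rmk:sharp}
Proposition \ref{prop:FTE} is sharp for $f=0$ and $x_0\ge0$. With $s=0$ it gives
$\tau_0\le U$. Conversely, if $X_t=0$, then \eqref{eq:weak} gives
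$(-\D)^{-1}x_0=\int_0^t\eta_r\,dr\le t$. Thus $\tau_0=U$. For $d\ge4$ this is
infinite for some $x_0\in L^2(\mcO)$: take $x_0=|\D w|$ with
$w\in H^2(\mcO)\cap H^1_0(\mcO)$ unbounded.
\end{rem}

\begin{rem}[Hypothesis (H)]\label{rmk:H}
Let $\mcO=(0,1)$, $N=1$ and $f(\xi)=e^{-1/\xi}$. By the law of the iterated
logarithm there are, almost surely, arbitrarily large $t$ with
$\sqrt{t\log\log t}\le\beta_t<t/e$. For such $t$ the set
$\{\beta_t/2t\le f\le\beta_t/t\}$ has measure at least $c(\log t)^{-2}$, and on
it $\log G_t\ge3\beta_t^2/8t\ge\frac38\log\log t$. Hence
$\int_\mcO G_t^6\,d\xi\ge c(\log t)^{1/4}$, and (H) fails.
\end{rem}

\section{Pointwise decay}\label{sec:decay}

The bound $X_t\le\|x_0\|_\infty G_t$ is proved in \cite[Section 5]{G15}, refining
a decay estimate from \cite{BR12}. The scheme gives a local form of it.

\begin{prop}
Almost surely, $|X_t|\le|x_0|G_t$ a.e.\ in $\mcO$, for all $t\ge0$.
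\end{prop}

\begin{proof}
The cone of nonnegative elements of $H^{-1}$ is closed. For fixed $t>0$ and
$h=t/m$ it contains $|x_0|G_t\pm G_ty_m$, by \eqref{eq:onejump}. By Proposition
\ref{prop:conv} it almost surely contains $|x_0|G_t\pm X_t$. By continuity in
$H^{-1}$ this holds for all $t\ge0$ simultaneously. A distribution lying between
$-|x_0|G_t$ and $|x_0|G_t$ is a function obeying the same bounds.
\end{proof}

\appendix

\section{Solvability of the resolvent equation}\label{app:resolvent}

Equation \eqref{eq:resolvent} is a double obstacle problem for $\eta$, and the
$H^2$ regularity of its solution goes back to Brezis and Stampacchia
\cite{BS68}. We recall the usual proof by penalization.

\begin{proof}[Proof of the first assertion of Lemma \ref{lem:step}]
Let $b(r):=(r-1)^+-(-r-1)^+$. For $\ell\in\N$ let $\eta_\ell$ minimize the
convex, coercive functional
\[
\eta\mapsto\int_\mcO\Big(\frac h2|\nabla\eta|^2+\frac\ell2b(\eta)^2
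-v\eta\Big)d\xi
\]
over $H^1_0(\mcO)$. Then $u_\ell:=\ell\,b(\eta_\ell)\in H^1_0(\mcO)$ satisfies
$u_\ell-h\D\eta_\ell=v$. Testing with $u_\ell$ and using $b'\ge0$ gives
$\|u_\ell\|_2\le\|v\|_2$. By (E1), $\eta_\ell$ is bounded in
$H^2(\mcO)\cap H^1_0(\mcO)$. Along a subsequence, $u_\ell\to u$ weakly in
$L^2(\mcO)$, and $\eta_\ell\to\eta$ weakly in $H^2(\mcO)\cap H^1_0(\mcO)$ and
strongly in $L^2(\mcO)$. Thus $u-h\D\eta=v$ and
$b(\eta)=\lim u_\ell/\ell=0$, that is, $|\eta|\le1$. From
$u_\ell\eta_\ell\ge|u_\ell|$ we obtain $(u,\eta)\ge\|u\|_1$. Hence
$u\eta=|u|$ a.e., which means $\eta\in\sgn(u)$.

If $(u',\eta')$ solves \eqref{eq:resolvent} with datum $v'$, the monotonicity of
$\sgn$ gives
\[
h\|\nabla(\eta-\eta')\|_2^2\le(v-v',\eta-\eta').
\]
So the solution is unique, and $v\mapsto(u,\eta)$ is continuous from
$L^2(\mcO)$ to $H^{-1}\times H^1_0(\mcO)$. In particular, the Fourier
coefficients of $u$ in a basis of Dirichlet eigenfunctions are continuous in
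$v$, so that $v\mapsto u$ is also Borel measurable as a map into $L^2(\mcO)$.
\end{proof}

\section{\texorpdfstring{It\^o's formula in $H^{-1}$}{Ito's formula}}

The following identity is a special case of \cite[Theorem 4.2.5]{PR07}. It has a
direct proof.

\begin{lem}\label{lem:Ito}
Let $D,\zeta,g^1,\dots,g^N\in L^2([0,T]\times\Omega;L^2(\mcO))$ be progressively
measurable, with $D$ continuous in $H^{-1}$. Suppose that for each
$\vp\in H^2(\mcO)\cap H^1_0(\mcO)$, almost surely for all $t\le T$,
\[
(D_t,\vp)=\int_0^t(\zeta_r,\D\vp)\,dr
+\sum_{k=1}^N\int_0^t(g^k_r,\vp)\,d\beta^k_r .
\]
Then, for all $t\le T$,
\[
\E\|D_t\|_{-1}^2=\E\int_0^t\Big(-2(\zeta_r,D_r)
+\sum_{k=1}^N\|g^k_r\|_{-1}^2\Big)dr .
\]
\end{lem}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $L^2(\mcO)$ of Dirichlet eigenfunctions,
$-\D e_i=\lambda_ie_i$, so that $\|g\|_{-1}^2=\sum_i\lambda_i^{-1}(g,e_i)^2$.
Each $(D_t,e_i)$ is a real It\^o process with square integrable coefficients,
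whence
\[
\E(D_t,e_i)^2=\E\int_0^t\Big(-2\lambda_i(\zeta_r,e_i)(D_r,e_i)
+\sum_{k=1}^N(g^k_r,e_i)^2\Big)dr .
\]
Divide by $\lambda_i$ and sum over $i$. The sum commutes with $\E\int_0^t$
because
$\sum_i|(\zeta_r,e_i)(D_r,e_i)|\le\|\zeta_r\|_2\|D_r\|_2$ is integrable and the
remaining terms are nonnegative.
\end{proof}

\end{document}
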